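\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cinf}{\mathcal{C}^\infty}

\title{Local trace formulae in Toeplitz quantization\\ by Heisenberg dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Fourier transform in time of a quantized Hamiltonian flow, localized near
a period, is a smoothing kernel whose diagonal values concentrate on the fixed
locus of the lifted classical flow. Paoletti determined its scaling
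asymptotics at very clean periods. We give a short proof of his theorem.
After a parabolic rescaling, in which time has the same weight as the angular
variable, the kernel becomes an absolutely convergent integral that depends
smoothly on $\lambda^{-1/2}$ down to zero, where $\lambda$ is the frequency.
The concentration, the full expansion and its parity are all read off from
this one integral.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the local trace formula for quantized
Hamiltonian flows established by Paoletti in \cite{p-ltf2}. The formula
describes, point by point in phase space, how closed classical trajectories
contribute to the singularities of a distributional trace.

The model comes from spectral theory. If $U_\tau$ is the wave group of a
positive elliptic operator of order one on a compact manifold, and
$\gamma\in\Cinf_0(\R)$, then
\begin{equation}
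\label{eqn:S}
S_\gamma:=\int_{-\infty}^{+\infty}\gamma(\tau)\,U_\tau\,d\tau
\end{equation}
is smoothing. For $\gamma=\chi\,e^{-i\lambda(\cdot)}$ it selects the part of
the spectrum near $\lambda$, and for large $\lambda$ its trace is governed by
the closed orbits with period in the support of $\chi$ \cite{h}, \cite{dg}.
In Toeplitz quantization \cite{bg}, \cite{z-id}, the role of the wave group is
taken by the following family of operators.

Let $M$ be a connected complex projective manifold of dimension $\dd$. Let $B$
be a positive Hermitian line bundle on $M$, with curvature $-2i\,\omega$, and
let $\pi:X\to M$ be the unit circle bundle in its dual. We write $\alpha$ for
the connection form on $X$ and $\partial_\theta$ for the generator of the
circle action, and we use the volume form
$d\mu_X:=(2\pi\,\dd!)^{-1}\,\alpha\wedge\pi^*\omega^{\wedge\dd}$. The
Szeg\"o projector $\Pi$ is the orthogonal projector of $L^2(X)$ onto the Hardy
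space. A zeroth order Toeplitz operator is a compression $\Pi\,Q\,\Pi$ of a
classical pseudodifferential operator $Q$ of order zero. Its symbol is the
function on $X$ obtained by evaluating the principal symbol of $Q$ at
$\alpha_x$. A family of such operators is smooth if $Q$ can be taken to
depend smoothly on the parameter.

A real function $f\in\Cinf(M)$ has a Hamiltonian vector field $\upsilon_f$
with respect to $2\omega$, with flow $\phi^M_\tau$. If $\upsilon_f^\sharp$ is
the horizontal lift, then
\begin{equation}
\label{eqn:lift}
\widetilde{\upsilon}_f:=\upsilon_f^\sharp-f\,\partial_\theta
\end{equation}
generates a flow $\phi^X_\tau$ on $X$ which covers $\phi^M_\tau$, preserves
$\alpha$, and commutes with the circle action. Given a smooth family $R_\tau$
of zeroth order Toeplitz operators, not necessarily circle invariant, we set
\begin{equation}
\label{eqn:U}
U_\tau:=R_\tau\circ\left(\phi^X_{-\tau}\right)^*\circ\Pi ,
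\end{equation}
and from now on $S_\gamma$ is defined by (\ref{eqn:S}) and (\ref{eqn:U}).

\begin{defn}
A number $\tau_0\in\R$ is a \textit{period} of $\phi^X$ if
$Z:=\mathrm{Fix}\left(\phi^X_{\tau_0}\right)$ is not empty. The period is
\textit{very clean} if $Z$ is a submanifold and, at every $m\in\pi(Z)$, the
map $A:=d_m\phi^M_{-\tau_0}$ satisfies
$$
T_m\,\pi(Z)=\ker(A-I),\qquad \ker(A-I)\cap\mathrm{im}(A-I)=(0).
$$
\end{defn}

In this case $Z=\pi^{-1}\big(\pi(Z)\big)$, and $N_m:=\mathrm{im}(A-I)$ is the
symplectic normal space to $\pi(Z)$ at $m$. It is a complement to
$T_m\,\pi(Z)$ in $T_mM$.

The asymptotics are expressed in Heisenberg local coordinates \cite{sz}
centered at a point $x_0\in Z$. These are written $x_0+(\theta,\bv)$, and
$x_0+\bv:=x_0+(0,\bv)$. They identify $T_{m_0}M$, where $m_0=\pi(x_0)$,
unitarily with $\mathbb{C}^\dd=\R^{2\dd}$, so that $A$ becomes a symplectic
matrix. Let $J_0$ be the standard complex structure on $\R^{2\dd}$, let
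$\omega_0(\bv,\bv')=-\bv^tJ_0\bv'$ be the standard symplectic form, and put
$$
\psi_2(\bv,\bv'):=-i\,\omega_0(\bv,\bv')-\tfrac12\,\|\bv-\bv'\|^2 .
$$
The Gaussian profile of $S_{\chi\,e^{-i\lambda(\cdot)}}$ is given by the
following quadratic form, introduced in \cite{p-ltf2}.

\begin{defn}
\label{defn:Psi}
Let $A$ be a symplectic matrix with polar decomposition $A=OP$, where $O$ is
orthogonal. Put $Q_A:=I+A^tA$, $F_A:=J_0\,(A^{-1}-I)$ and $G_A:=A^t(A-I)$.
Then $\Psi_2^A(\bn):=\bn^t\,\mathfrak{P}_A\,\bn$, where
$$
\mathfrak{P}_A:=-(A^t-I)\,O\,Q_A^{-1}O^t\,(A-I)
-i\left(G_A^tQ_A^{-1}F_A-A^tJ_0\right).
$$
\end{defn}

At a very clean period $A-I$ is injective on $N_{m_0}$, so $\Re\,\Psi_2^A$ is
negative definite there.

\begin{thm}
\label{thm:main}
Assume $f>0$, and let $\rho_\tau$ be the symbol of $R_\tau$. Then
$S_\gamma\in\Cinf(X\times X)$ for every $\gamma\in\Cinf_0(\R)$.
Let $\tau_0$ be a very clean isolated period of $\phi^X$, with fixed locus
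$Z$, and let $\epsilon>0$ be such that $(\tau_0-\epsilon,\tau_0+\epsilon)$
contains no other period. For
$\chi\in\Cinf_0\big((\tau_0-\epsilon,\tau_0+\epsilon)\big)$, the function
$\mathcal{S}_\lambda(x):=S_{\chi\,e^{-i\lambda(\cdot)}}(x,x)$ has the
following properties.
\begin{enumerate}
\item As $\lambda\to-\infty$, $\mathcal{S}_\lambda=O(|\lambda|^{-\infty})$
uniformly on $X$.
\item For every $k\ge0$, uniformly in $x\in X$ and $\lambda\ge1$,
$$
\mathcal{S}_\lambda(x)=O\Big(\lambda^{\dd}\,
\big(1+\sqrt\lambda\,\mathrm{dist}_X(x,Z)\big)^{-k}\Big).
$$
In particular, $\mathcal{S}_\lambda(x)=O(\lambda^{-\infty})$ uniformly for
$\mathrm{dist}_X(x,Z)\ge C\,\lambda^{-7/18}$.
\item There are $c>0$ and polynomials $g_j(x_0,\bn)$ in $\bn$, of degree at
most $3j$ and smooth in $x_0$, with $g_0=\rho_{\tau_0}(x_0)\,\chi(\tau_0)$,
such that for all integers $k,l\ge0$
\begin{align}
\mathcal{S}_\lambda\Big(x_0+\frac{\bn}{\sqrt\lambda}\Big)
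={}&\frac{2\pi\,e^{-i\lambda\tau_0}}{f(m_0)^{\dd+1}}\,
\frac{2^\dd}{\sqrt{\det Q_A}}\Big(\frac\lambda\pi\Big)^{\dd}
e^{\Psi_2^A(\bn)/f(m_0)}\sum_{j=0}^l\frac{g_j(x_0,\bn)}{\lambda^{j/2}}
\nonumber\\
&+O\left(\lambda^{\dd-(l+1)/2}\,(1+\|\bn\|)^{-k}\right).
\label{eqn:main}
\end{align}
This is uniform in $x_0\in Z$, $\lambda\ge1$ and $\bn\in N_{m_0}$ with
$\|\bn\|\le c\sqrt\lambda$. In particular, it is uniform for
$\|\bn\|\le C\,\lambda^{1/9}$ as $\lambda\to+\infty$.
\item We have $g_j(x_0,-\bn)=(-1)^j\,g_j(x_0,\bn)$. Hence the part of the left
hand side of (\ref{eqn:main}) that is even in $\bn$ is expanded by the terms
with integer powers of $\lambda$, and the odd part by the terms with
fractional powers.
\end{enumerate}
\end{thm}

This is Theorem 1.1 of \cite{p-ltf2}, with wider ranges in statements 2 and 3
and with the remainder made explicit. In \cite{p-ltf2} the sum is written with
$g_0$ factored out. That form follows by division wherever $g_0\neq0$; we keep
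$g_0$ inside because the later terms need not vanish when it does. In the
range $\|\bn\|\le C\,\lambda^{1/9}$, the $j$-th summand is
$O(\lambda^{-j/6})$. By using (\ref{eqn:main}) with more terms, one also sees
that its remainder is
$O\big(\lambda^{\dd-(l+1)/2}e^{-c'\|\bn\|^2}\big)+O(\lambda^{-k})$ for some
$c'>0$ and every $k$.

The theorem was preceded by the case $\tau_0=0$ \cite{p-weyl} and by the case
of holomorphic flows \cite{p-ltf}. Related kernels were later studied in
\cite{p-equiv}, \cite{zz}, \cite{ioos}, \cite{clf} and, on Grauert tubes, in
\cite{cr}. The proof in \cite{p-ltf2} combines wave front calculus, a
distance estimate for the flow, cut-offs shrinking like $\lambda^{-7/18}$,
stationary phase in the parameter $\sqrt\lambda$, and a count of degrees for
the parity. We start from the same description of the Szeg\"o and Toeplitz
kernels, but use none of these steps.

The simplification comes from the choice of scale. In \cite{p-ltf2}, the
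angular and time variables of integration are rescaled by $\lambda^{-1/2}$,
and a large parameter remains in the phase. We rescale them by $\lambda^{-1}$,
and no large parameter remains. The rescaled kernel is then a smooth function
of $h=\lambda^{-1/2}$ across $h=0$, rapidly decreasing in $\bn$, and invariant
under $(h,\bn)\mapsto(-h,-\bn)$. These three properties give statements 3, 2
and 4, respectively.

Several ingredients are borrowed. Heisenberg dilations are applied to the
arguments of Szeg\"o kernels in \cite{bsz}, \cite{sz} and \cite{cr}, where
they are followed by stationary phase. Obtaining an expansion from smoothness
in a dilation parameter is an idea found in the work of Dai, Liu and Ma on the
Bergman kernel \cite{dlm}, and in the groupoid approach to the Heisenberg
calculus \cite{vey}. The integration by parts in Lemma \ref{lem:cone}, the way
very cleanness enters Lemma \ref{lem:model}, and the algebra in Lemma
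\ref{lem:square} are adapted from \cite{p-ltf2}. They are proved here in full.

\section{Preliminaries and Notation}

We quote two groups of standard facts. The first concerns Heisenberg
coordinates (\S1.2 of \cite{sz}). In the chart centered at $x_0$, the circle
acts by translation in $\theta$, and
\begin{equation}
\label{eqn:heis}
\alpha=d\theta+\omega_0(\bv,d\bv)+O(\|\bv\|^2),\qquad
d\mu_X=\mathcal{V}(\bv)\,d\theta\,d\bv,\quad
\mathcal{V}(\mathbf{0})=\frac1{2\pi}.
\end{equation}
Locally, the chart may be chosen to vary smoothly with its center. We cover
$Z$ by the interiors of finitely many compact sets, each carrying such a
family of charts. On each of them, all the functions below are smooth in $x_0$
and all the estimates are uniform in $x_0$.

The second is the description of the kernels, due to Boutet de Monvel and
Sj\"ostrand \cite{bs}. There is $\psi\in\Cinf(X\times X)$ such that
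\begin{equation}
\label{eqn:psi}
\psi(x,x)=0,\qquad d_{(x,x)}\psi=(\alpha_x,-\alpha_x),\qquad
\Im\,\psi(x,y)>0\ \text{ for }x\ne y,
\end{equation}
and such that, modulo functions smooth in $(\tau,x,y)$,
\begin{equation}
\label{eqn:kernels}
\begin{split}
\Pi(x,y)&\equiv\int_0^{+\infty}e^{it\psi(x,y)}\,s(t,x,y)\,dt,\\
R_\tau(x,y)&\equiv\int_0^{+\infty}e^{it\psi(x,y)}\,a(t,\tau,x,y)\,dt .
\end{split}
\end{equation}
The second formula follows from the first by the calculus of \cite{ms}, which
carries the parameter $\tau$ along; see also \S3 of \cite{gh}. The amplitudes
may be taken to vanish for $t\le1$, and to be supported as close to the
diagonal as we please. They are classical symbols of order $\dd$. This means
that $t^{-\dd}s$ and $t^{-\dd}a$ are smooth functions of $1/t\in[0,+\infty)$
and of the other variables. For $1/t=0$ and $x=y$, their values are
$\pi^{-\dd}$ and $\pi^{-\dd}\rho_\tau(x)$, respectively. Finally, by \S3 of
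\cite{sz},
\begin{multline}
\label{eqn:psi-heis}
\psi\big(x_0+(\theta,\bv),\,x_0+(\theta',\bv')\big)\\
=i\left[1-e^{i(\theta-\theta')}
\Big(1+\psi_2(\bv,\bv')+O\big(\|(\bv,\bv')\|^3\big)\Big)\right].
\end{multline}

The form $\Psi_2^A$ will arise from completing a square.

\begin{lem}
\label{lem:square}
For every symplectic matrix $A$ there is a complex matrix $L_A$, smooth in
$A$, such that for all $\bn,\bv\in\R^{2\dd}$
$$
\psi_2(\bn,\bv)+\psi_2(A\bv,\bn)
=\Psi_2^A(\bn)-\tfrac12\,(\bv-L_A\bn)^t\,Q_A\,(\bv-L_A\bn).
$$
\end{lem}

\begin{proof}
We drop the subscript $A$. Since $A^tJ_0=J_0A^{-1}$, we have
$F=(A^t-I)J_0=-A^tJ_0(A-I)$. With $\bv=\bn+\bu$ and $\bb:=(iF-G)\bn$, the left
hand side is
$$
\psi_2(A\bn,\bn)+\bu^t\bb-\tfrac12\,\bu^tQ\bu .
$$
Take $L:=I+Q^{-1}(iF-G)$. It remains to show that
$\psi_2(A\bn,\bn)+\frac12\bb^tQ^{-1}\bb$ equals $\Psi_2^A(\bn)$. The imaginary
parts agree by definition.

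For the real parts, put $\be:=(A-I)\bn$ and $E:=(I+AA^t)^{-1}=OQ^{-1}O^t$.
Then $G\bn=A^t\be$, $F\bn=-A^tJ_0\be$ and $AQ^{-1}A^t=I-E$. Since $AA^t$ is
symmetric and symplectic, conjugation by $J_0$ inverts it, and so
$J_0^t(I-E)J_0=E$. The real part is therefore
$$
-\tfrac12\,\be^t\be+\tfrac12\,\be^t(I-E)\be-\tfrac12\,\be^tE\be
=-\be^tE\be=\Re\,\Psi_2^A(\bn).\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We write $\phi_\tau$ for $\phi^X_\tau$, and begin with an arbitrary
$\gamma\in\Cinf_0(\R)$.

Near the diagonal, neither partial differential of $\psi$ vanishes. Hence the
oscillatory integrals (\ref{eqn:kernels}), and their transposes, converge in
$\Cinf$ when applied to smooth functions, smoothly in any parameters. It
follows that the smooth errors in (\ref{eqn:kernels}) change $U_\tau(x,x')$ by
a smooth function of $(\tau,x,x')$. They thus change
$S_{\gamma\,e^{-i\lambda(\cdot)}}$ by a smooth kernel which is
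$O(|\lambda|^{-\infty})$. Up to such a kernel,
\begin{equation}
\label{eqn:SI}
S_{\gamma\,e^{-i\lambda(\cdot)}}(x,x')
=\int_0^{+\infty}\!\!\int_0^{+\infty}\mathcal{I}(t,u,\lambda;x,x')\,dt\,du ,
\end{equation}
where
\begin{align*}
\mathcal{I}&:=\int_\R\int_Xe^{i\Phi}\,\gamma(\tau)\,a(t,\tau,x,y)\,
s(u,\phi_{-\tau}y,x')\,d\mu_X(y)\,d\tau,\\
\Phi&:=t\,\psi(x,y)+u\,\psi(\phi_{-\tau}y,x')-\lambda\tau .
\end{align*}
For the moment, (\ref{eqn:SI}) is the distributional limit of the integrals
over $t,u\le T$. The next lemma shows that it converges in $\Cinf$.

\begin{lem}
\label{lem:cone}
If $a$ and $s$ are supported close enough to the diagonal, there is $D>1$ with
the following property. Outside the cone
$$
\Gamma:=\big\{(t,u,\lambda):\ \lambda/D<t<D\lambda,\ \
\lambda/D<u<D\lambda\big\},
$$
$\mathcal{I}$ and each of its derivatives in $(x,x')$ are
$O\big((1+t+u+|\lambda|)^{-\infty}\big)$, uniformly on $X\times X$.
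\end{lem}

\begin{proof}
Let $\partial_\theta$ act on $y$. It commutes with the flow, and
$\alpha(\widetilde\upsilon_f)=-f$. By (\ref{eqn:psi}),
$$
\Re\,\partial_\theta\Phi=c_1u-c_2t,\qquad
\Re\,\partial_\tau\Phi=c_3u-\lambda ,
$$
where the $c_j$ are first derivatives of $\pm\Re\,\psi$ at $(x,y)$ or at
$(\phi_{-\tau}y,x')$. On the diagonal they equal $1$, $1$ and $f$. Since
$f>0$, there is $C_0>1$ such that $f$, and the $c_j$ on the support of the
integrand, take values in $[1/C_0,C_0]$.

Both expressions vanish only if $u=\lambda/c_3$ and $t=c_1\lambda/(c_2c_3)$.
With $D:=2C_0^3$, a nonzero solution with $t,u\ge0$ lies in the open cone
$\Gamma$. By homogeneity in $(t,u,\lambda)$ and compactness, outside $\Gamma$
we have
$$
|\partial_\theta\Phi|+|\partial_\tau\Phi|\ge C^{-1}\Lambda,\qquad
\Lambda:=t+u+|\lambda| .
$$
Moreover $|e^{i\Phi}|\le1$, and all derivatives of $\Phi$ in $(\tau,y,x,x')$
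are $O(\Lambda)$. We integrate by parts with the operator
$$
\frac{\overline{\partial_\theta\Phi}\;\partial_\theta
+\overline{\partial_\tau\Phi}\;\partial_\tau}
{i\left(|\partial_\theta\Phi|^2+|\partial_\tau\Phi|^2\right)},
$$
which fixes $e^{i\Phi}$. Each step gains a factor $\Lambda^{-1}$, while the
amplitude and each derivative in $(x,x')$ cost only a fixed power of
$\Lambda$.
\end{proof}

The cone $\Gamma$ contains no point with $\lambda\le0$. Taking $\lambda=0$
shows that $S_\gamma$ is smooth, and letting $\lambda\to-\infty$ proves
statement 1.

Now let $\gamma=\chi$ and $\lambda=h^{-2}$, with $0<h\le1$. Choose
$\beta\in\Cinf_0\big((0,+\infty)\big)$ equal to $1$ on $[1/D,D]$. By Lemma
\ref{lem:cone}, we may insert $\beta(t/\lambda)\,\beta(u/\lambda)$ in
(\ref{eqn:SI}). We replace $(t,u)$ by $(\lambda t,\lambda u)$ and integrate in
these two variables first. This gives
\begin{equation}
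\label{eqn:SK}
\mathcal{S}_\lambda(x)=\lambda^{2\dd+2}\int_\R\int_Xe^{-i\lambda\tau}\,
\mathcal{K}(\lambda p,\lambda q;h,\tau,x,y)\,d\mu_X(y)\,d\tau
+O(\lambda^{-\infty}),
\end{equation}
where $p:=\psi(x,y)$, $q:=\psi(\phi_{-\tau}y,x)$, and
\begin{align}
\mathcal{K}(z,z';h,\tau,x,y)&:=\iint e^{i(tz+uz')}\,b\;dt\,du,
\label{eqn:K}\\
b&:=\beta(t)\,\beta(u)\,\chi(\tau)\,h^{4\dd}\,
a(t/h^2,\tau,x,y)\,s(u/h^2,\phi_{-\tau}y,x).\nonumber
\end{align}
Because $a$ and $s$ are classical, $b$ extends to a smooth even function of
$h\in[-1,1]$. It is compactly supported in $t,u>0$. Integrating by parts in
$t$ and $u$, we find that $\mathcal{K}$ \textit{and each of its derivatives}
are uniformly
\begin{equation}
\label{eqn:decay}
O\big((1+|z|+|z'|)^{-\infty}\big)\qquad\text{for }\ \Im z\ge0,\ \ \Im z'\ge0 .
\end{equation}

For $\tau\in\mathrm{supp}(\chi)$, the functions $p$ and $q$ vanish together
only if $x=y=\phi_{-\tau}y$, that is, only if $\tau=\tau_0$ and $x=y\in Z$.
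Outside any fixed neighborhood of this set, $|p|+|q|$ is bounded below by
compactness, and by (\ref{eqn:decay}) the contribution to (\ref{eqn:SK}) is
$O(\lambda^{-\infty})$. In particular,
$\mathcal{S}_\lambda(x)=O(\lambda^{-\infty})$ uniformly for $x$ outside any
fixed neighborhood of $Z$.

Near $x_0\in Z$ we write
$$
x=x_0+\bn,\qquad y=x_0+(\theta,\bv),\qquad \tau=\tau_0+\sigma,
$$
with $\bn\in N_{m_0}$, and we set $f_0:=f(m_0)$. We regard $p$, $q$ and
$\mathcal{K}$ as functions of $w:=(\bn,\bv,\theta,\sigma)$ instead of
$(\tau,x,y)$. Give $\bn,\bv$ weight one and $\theta,\sigma$ weight two, and
define
$$
\delta_hw:=(h\bn,h\bv,h^2\theta,h^2\sigma),\qquad
|w|:=\|\bn\|+\|\bv\|+|\theta|^{1/2}+|\sigma|^{1/2}.
$$
Thus $|\delta_hw|=|h|\,|w|$. The next lemma contains all the geometry we need.

\begin{lem}
\label{lem:model}
As $w\to0$, we have $p=p_0+O(|w|^3)$ and $q=q_0+O(|w|^3)$, where
$$
p_0:=-\theta-i\,\psi_2(\bn,\bv),\qquad
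q_0:=\theta+f_0\,\sigma-i\,\psi_2(A\bv,\bn).
$$
Furthermore, there are $r,C>0$ such that $|p|+|q|\ge C^{-1}|w|^2$ for
$|w|\le r$.
\end{lem}

\begin{proof}
The map $\phi_{-\tau_0}$ fixes $x_0$ and commutes with the circle action. In
the chart it therefore reads
$(\theta,\bv)\mapsto\big(\theta+\vartheta(\bv),A\bv+O(\|\bv\|^2)\big)$, with
$\vartheta(\mathbf{0})=0$. It preserves $\alpha$, and $A$ preserves
$\omega_0$. So (\ref{eqn:heis}) gives $d\vartheta=O(\|\bv\|^2)$, whence
$\vartheta=O(\|\bv\|^3)$.

By (\ref{eqn:lift}) and (\ref{eqn:heis}), the $\theta$-component of
$-\widetilde\upsilon_f$ at $x_0$ is $f_0$. Following this vector field for the
further time $\sigma=O(|w|^2)$, we obtain
$$
\phi_{-\tau}y=x_0+\big(\theta+f_0\,\sigma+O(|w|^3),\ A\bv+O(|w|^2)\big).
$$
Both expansions now follow from (\ref{eqn:psi-heis}).

Suppose $p_0=q_0=0$. The imaginary parts give $\bn=\bv=A\bv$. Then
$\bn\in\ker(A-I)\cap N_{m_0}$, so $\bn=\bv=\mathbf{0}$. The real parts then
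give $\theta=\sigma=0$, since $f_0>0$. Thus $|p_0|+|q_0|$ vanishes only at
$w=0$. Being homogeneous of weight two, it is bounded below by a positive
multiple of $|w|^2$. For small $w$ this absorbs the errors $O(|w|^3)$.
\end{proof}

Let $\kappa(w)$ be a smooth function, compactly supported in $|w|<r$ and equal
to $1$ for $|w|\le r/2$. Put $c:=r/8$. If $x=x_0+\bn$ with $\|\bn\|\le c$, the
only possible common zero of $p$ and $q$ is $w=(\bn,\bn,0,0)$, where
$|w|\le r/4$. We may therefore insert $\kappa$ in (\ref{eqn:SK}), at the cost
of $O(\lambda^{-\infty})$. Next we replace $w$ by $\delta_hw$, which
multiplies $d\bv\,d\theta\,d\sigma$ by $\lambda^{-\dd-2}$. For
$\|\bn\|\le c\sqrt\lambda$, the result is
\begin{equation}
\label{eqn:SW}
\mathcal{S}_\lambda(x_0+h\bn)
=\lambda^{\dd}\,e^{-i\lambda\tau_0}\,W(h,\bn)+O(\lambda^{-\infty}),
\end{equation}
where $p_h(w):=h^{-2}p(\delta_hw)$, $q_h(w):=h^{-2}q(\delta_hw)$, and
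\begin{equation}
\label{eqn:W}
W(h,\bn):=\int e^{-i\sigma}\,(\kappa\mathcal{V})(\delta_hw)\,
\mathcal{K}\big(p_h(w),q_h(w);h,\delta_hw\big)\,d\bv\,d\theta\,d\sigma .
\end{equation}
This definition makes sense for all $\bn\in N_{m_0}$ and $0<|h|\le1$.

\begin{lem}
\label{lem:W}
$W$ extends to a smooth function of $h\in[-1,1]$, and its derivatives in $h$
may be taken under the integral sign. For all $j,k\ge0$,
$$
\partial_h^jW(h,\bn)=O\big((1+\|\bn\|)^{-k}\big),\qquad
W(-h,-\bn)=W(h,\bn).
$$
\end{lem}

\begin{proof}
The integrand is supported where $|\delta_hw|<r$, and we work on that set. By
Lemma \ref{lem:model}, $p(\delta_hw)=h^2p_0(w)+O(h^3)$ for fixed $w$. Taylor's
formula then gives
$$
p_h(w)=\int_0^1(1-\xi)\,
\Big[\partial_{h'}^2\,p(\delta_{h'}w)\Big]_{h'=\xi h}\,d\xi .
$$
So $p_h$ is smooth across $h=0$, where it equals $p_0$, and each of its
$h$-derivatives grows at most polynomially in $w$. The same holds for $q_h$.

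On the other hand, $\Im p_h\ge0$ and $\Im q_h\ge0$, and the inequality in
Lemma \ref{lem:model} is invariant under dilation:
$$
|p_h(w)|+|q_h(w)|\ge C^{-1}|w|^2 .
$$
By (\ref{eqn:decay}) and the chain rule, every $h$-derivative of the integrand
is thus $O\big((1+|w|)^{-\infty}\big)$, uniformly for $|h|\le1$. This proves
the smoothness and the bound.

Finally, $\delta_hw$ is unchanged when $h$, $\bn$ and $\bv$ all change sign,
and $\mathcal{K}$ is even in its argument $h$. The substitution
$\bv\mapsto-\bv$ gives the symmetry.
\end{proof}

In the chart, $T_{x_0}X=T_{x_0}Z\oplus N_{m_0}$. By the inverse function
theorem, the points $x_0+\bn$ with $x_0\in Z$ and $\|\bn\|\le c$ fill a
neighborhood of $Z$, and $\mathrm{dist}_X(x_0+\bn,Z)=O(\|\bn\|)$. Hence
(\ref{eqn:SW}) and the case $j=0$ of Lemma \ref{lem:W} prove statement 2.

Taylor's formula in $h$ and Lemma \ref{lem:W} also give
\begin{equation}
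\label{eqn:taylor}
W(h,\bn)=\sum_{j=0}^lh^j\,W_j(\bn)+O\big(h^{l+1}(1+\|\bn\|)^{-k}\big),
\end{equation}
with $W_j(-\bn)=(-1)^j\,W_j(\bn)$. The error in (\ref{eqn:SW}) can be absorbed
into a remainder of this form, because $\|\bn\|\le c\sqrt\lambda$. To prove
statements 3 and 4, it only remains to compute the $W_j$.

We insert (\ref{eqn:K}) in (\ref{eqn:W}) and differentiate at $h=0$. Since
$$
i\,(tp_0+uq_0-\sigma)=i\theta\,(u-t)+i\sigma\,(f_0u-1)
+t\,\psi_2(\bn,\bv)+u\,\psi_2(A\bv,\bn),
$$
we get
\begin{multline}
\label{eqn:Wj}
W_j(\bn)=\int\bigg(\iint e^{i\theta(u-t)+i\sigma(f_0u-1)}\\
\cdot e^{t\psi_2(\bn,\bv)+u\psi_2(A\bv,\bn)}\,
\mathcal{P}_j\;dt\,du\bigg)\,d\theta\,d\sigma\,d\bv .
\end{multline}
Here $\mathcal{P}_j$ is a polynomial in $w$, whose coefficients are smooth
compactly supported functions of $t,u>0$, and
$$
\mathcal{P}_0=\frac{\rho_{\tau_0}(x_0)\,\chi(\tau_0)}{2\pi\cdot\pi^{2\dd}}\,
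\beta(t)\,\beta(u)\,(tu)^{\dd}.
$$
For $j\ge1$, the coefficient of $h^j$ has weight $j+2\le3j$ in $p_h$ and
$q_h$, and weight at most $j$ in the amplitude. So $\mathcal{P}_j$ has weight
at most $3j$.

The integral in $(t,u,\theta,\sigma)$ is given exactly by Fourier inversion in
the variables $u-t$ and $f_0u-1$. Namely, for $\eta\in\Cinf_0(\R^2)$,
\begin{multline*}
\iint\theta^{\mu}\sigma^{\nu}
\left(\iint e^{i\theta(u-t)+i\sigma(f_0u-1)}\,\eta(t,u)\,dt\,du\right)
d\theta\,d\sigma\\
=\frac{(2\pi)^2}{f_0}\,(-i\partial_t)^{\mu}
\left(\frac{i\,(\partial_t+\partial_u)}{f_0}\right)^{\nu}\eta\,
\bigg|_{t=u=1/f_0}.
\end{multline*}
Thus each factor $\theta$ or $\sigma$ in $\mathcal{P}_j$ becomes a derivative
in $(t,u)$, which raises the degree in $(\bn,\bv)$ by at most two. Using Lemma
\ref{lem:square}, we can rewrite (\ref{eqn:Wj}) as
$$
W_j(\bn)=e^{\Psi_2^A(\bn)/f_0}\int_{\R^{2\dd}}
e^{-(\bv-L_A\bn)^tQ_A(\bv-L_A\bn)/(2f_0)}\,
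\mathcal{Q}_j(\bn,\bv)\,d\bv ,
$$
where $\mathcal{Q}_j$ is a polynomial of degree at most $3j$. Since
$\beta(1/f_0)=1$,
$$
\mathcal{Q}_0=\frac{2\pi\,\rho_{\tau_0}(x_0)\,\chi(\tau_0)}
{\pi^{2\dd}\,f_0^{2\dd+1}} .
$$
The integrand is entire in $\bv$ and has Gaussian decay, so we may shift $\bv$
by the complex vector $L_A\bn$. The last integral is then visibly a polynomial
in $\bn$ of degree at most $3j$, smooth in $x_0$. For $j=0$ it equals
$\mathcal{Q}_0\,(2\pi f_0)^{\dd}/\sqrt{\det Q_A}$. Therefore
$$
W_j(\bn)=\frac{2\pi}{f_0^{\dd+1}}\,\frac{2^\dd}{\sqrt{\det Q_A}}\,
\frac1{\pi^{\dd}}\,e^{\Psi_2^A(\bn)/f_0}\,g_j(x_0,\bn),
$$
with polynomials $g_j$ as in statement 3. Together with (\ref{eqn:SW}) and
(\ref{eqn:taylor}), this proves (\ref{eqn:main}). Since $\Psi_2^A$ is even,
$g_j$ has the same parity as $W_j$, and statement 4 follows. \qed

\end{document}
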